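\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Goldstein's Berry--Esseen bound, with its application to vertex degree counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Goldstein's Berry--Esseen theorem for unbounded size bias couplings. One total variation estimate controls the whole Taylor remainder, and one numerical inequality replaces the induction. The proof needs fewer hypotheses and gives an explicit constant. We also recover the bound for degree counts in the Erd\H{o}s--R\'enyi random graph.
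\end{abstract}

\section{Introduction}

We give a simpler proof of the Berry--Esseen theorem of \citet{Go13}, which bounds the Kolmogorov distance to the normal for a nonnegative random variable whose size bias coupling need not be bounded. We then deduce the application made there, to the number of vertices of a given degree in a sparse random graph.

Let $Y\ge0$ have mean $\mu$ and variance $\sigma^2\in(0,\infty)$. A variable $Y^s$ has the $Y$-size bias distribution when
\begin{equation}\label{sb}
E[Yg(Y)]=\mu E[g(Y^s)]
\end{equation}
for every bounded or nonnegative measurable $g$. The choice $g(y)=y$ gives
\begin{equation}\label{meanshift}
\mu E[Y^s-Y]=\sigma^2 .
\end{equation}
Stein's method [\citet{St86}, \citet{CGS11}] turns a close coupling of $Y$ and $Y^s$ into a normal approximation for $W=(Y-\mu)/\sigma$. For smooth test functions, moment bounds suffice; see \citet{GR96}. For the Kolmogorov distance one also needs to know that $W$ is unlikely to fall in a short interval, even given the size of $Y^s-Y$. Following \citet{Bo84}, Goldstein obtains this by finding near $Y$ a variable $V$ whose conditional law is that of another instance of the same problem.

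Our proof does not use that this other instance is smaller, so we index the instances by an arbitrary set $\Lambda$. For each $\alpha\in\Lambda$ let $Y_\alpha\ge0$ have mean $\mu_\alpha$ and variance $\sigma_\alpha^2\in(0,\infty)$, let $r_\alpha>0$ be the proposed rate, and put
\[
W_\alpha=\frac{Y_\alpha-\mu_\alpha}{\sigma_\alpha}
\quad\text{and}\quad
\delta_\alpha=\sup_{z\in\mathbb R}|P(W_\alpha\le z)-\Phi(z)|,
\]
where $\Phi$ is the standard normal distribution function. Once $\alpha$ is fixed we drop it from the notation. The conditions below are numbered as in \citet{Go13}.

\begin{theorem}\label{thm:main}
Let $a,c\ge1$. Suppose that for every $\alpha\in\Lambda$ with $r_\alpha>a$, the space carrying $Y=Y_\alpha$ also carries random variables $Y^s$ and $V$, a $\sigma$-algebra $\cF$, an event $F\in\cF$, and $\cF$-measurable random variables $K$ and $B$, with the following properties.
\begin{enumerate}
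\item $Y^s$ has the $Y$-size bias distribution, and
\[
\frac{\mu\Psi}{\sigma^2}\le\frac ar,
\qquad\text{where }\Psi=\sqrt{\Var\bigl(E(Y^s-Y\mid Y)\bigr)}.
\]
\item $|Y^s-Y|\le K$ and $\mu E[K^2]/\sigma^3\le a/r$.
\item $\cL(V\mid\cF)=\cL(Y_\beta)$ on $F$ for a random index $\beta\in\Lambda$, and $\mu E[K^2\one_{F^c}]/\sigma^3\le a/r^2$.
\item $\sigma\le c\,\sigma_\beta$ and $r\le c\,r_\beta$ on $F$.
\item $|Y-V|\le B$ and $\mu E[K^2B]/\sigma^4\le a/r^2$.
\end{enumerate}
Then
\[
\delta_\alpha\le\frac{40ac}{r_\alpha}\qquad\text{for all }\alpha\in\Lambda.
\]
\end{theorem}

The equality in Condition 3 means that, at almost every $\omega\in F$, the regular conditional law of $V$ given $\cF$ is the law of $Y_{\beta(\omega)}$.

Theorem \ref{thm:main} contains Theorem 1.1 of \citet{Go13}. In the notation of that paper, take $\Lambda=\{(n,\theta):n\ge n_0,\ \theta\in\Theta_n\}$, let $Y_{(n,\theta)}$ be $Y_n$ under $P_\theta$, and set
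\begin{gather*}
(Y^s,V,\cF,F,K,B)=(Y_n^s,V_n,\cF_n,F_{n,\theta},K_n,B_n),\\
\beta=(n-L_n,\psi_{n,\theta}),\qquad c=\max\{1,\sqrt{c_1},c_2\}.
\end{gather*}
Let $a$ be the largest of $1$, $r_1$ and the five suprema assumed finite in displays (4), (5), (6), (8) and (9) there. The first of these bounds $r_{n,\theta}$ when $n<n_1$ and $r_{n,\theta}\ge r_1$. Hence $r_{n,\theta}>a$ forces $n\ge n_1$ and $r_{n,\theta}\ge r_1$, which is the range where Goldstein's Conditions 1--5 are assumed, and each of them implies ours with the same number.

Two of his hypotheses are not needed. His Condition 2 bounds $E[(1+|W|)K^2]$ where ours bounds $E[K^2]$. His Condition 6, that $L_n$ be constant or else that a compactness and continuity assumption hold, is dropped altogether.

As a first example, suppose $K$ is a constant. Take $\Lambda$ to be a single point, $\cF$ trivial, $F$ the whole space, $V=Y$, $B=0$ and $a=c=1$. The theorem then gives $\delta\le40(\mu\Psi/\sigma^2+\mu K^2/\sigma^3)$.

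The original proof solves the Stein equation for a smoothed indicator and applies Bolthausen's pointwise bound on the increments of the derivative of the solution. That bound splits the remainder into several terms and introduces the factor $1+|W|$; see also the recent account of Bolthausen's argument by \citet{Ve26}. The outcome is a recursion in two variables, which is solved by a compactness argument and a separate lemma on sequences. \citet{CGR20} extend the approach to Stein couplings and general parameter spaces. They remove Condition 6, but keep the factor $1+|W|$ and ask for an upper as well as a lower bound on $r_\beta/r$. \citet{CRX21} give a bound for Stein couplings in terms of different quantities.

We make two changes. First, we keep the indicator and add uniform noise to $W$, which gives it a bounded conditional density. The derivative of the Stein solution for an indicator has total variation $2$, so integrating against this density bounds the entire remainder at once. Second, we bound the best constant $M$ for the whole family directly, by showing that $M\le20ac+M/2$.

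The ingredients have the following sources. Conditioning on $\cF$ and comparing $Y$ with $V$ is Goldstein's idea, and choosing the smoothing scale to produce the factor $1/2$ is Bolthausen's. The role of conditional interval probabilities is stressed by \citet{CR10}. Replacing induction by an inequality for a supremum, made finite by modifying the rate, is the bootstrapping device of \citet{Ra03,Ra19}, and our use of bounded variation is also in the spirit of \citet{Ra03}. Uniform noise is used to produce a conditional density by \citet{CSXZ26}, for products of random matrices. Our contribution is to combine these into a short proof under weaker hypotheses.

Section \ref{sec:graph} treats the random graph. Section \ref{sec:proof}, which can be read independently and quotes no earlier result, proves Theorem \ref{thm:main}.

\section{Degree counts in the Erd\H{o}s--R\'enyi random graph}\label{sec:graph}

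Let $G$ be the random graph on $\{1,\dots,n\}$ whose edge indicators $\xi_{vw}$ are independent with success probability $p=\theta/(n-1)$, and let $Y$ count its vertices of degree $d$. Normal approximation bounds for smooth test functions were given by \citet{BKR89} and \citet{GR96}. The following is Theorem 2.1 of \citet{Go13}. For an approach to degree counts by Malliavin calculus, see \citet{KRT17}.

\begin{theorem}\label{thm:degree}
Fix an integer $d\ge1$ and $b>0$, and let $\tau_\theta=e^{-\theta}\theta^d/d!$. There is a constant $C=C(d,b)$ such that, whenever $n\ge d+1$ and $\theta\in(0,n-1)\cap(0,b]$, the standardized count $W$ satisfies
\[
\sup_{z\in\mathbb R}|P(W\le z)-\Phi(z)|\le\frac{C}{\sqrt{n\tau_\theta}}.
\]
\end{theorem}

We use the same coupling as Goldstein, which goes back to \citet{BHJ92}. To bound $\Psi$ we use the inequality of \citet{ES81}, in the form given by \citet{Ste86}. For a function $T$ of independent Bernoulli$(p)$ variables $\xi_e$ it reads
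\begin{equation}\label{ES}
\Var(T)\le p(1-p)\sum_eE[(\nabla_eT)^2],
\end{equation}
where $\nabla_eT$ is the difference between the values of $T$ at $\xi_e=1$ and at $\xi_e=0$. This is a standard way to treat such conditional variances; see, for example, \citet{Ch08}.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $\Lambda$ be the set of pairs $(n,p)$ allowed in the statement, and let $r=\sqrt{n\tau_\theta}$. The variance of $Y$ is positive, since $Y$ vanishes on the empty graph but not on a star with $d$ edges. As $r\le\sqrt n$, by taking $a$ large we need only check Conditions 1--5 when $n\ge d+2$ and $p\le1/2$. Below, $C$ and the constants implied by $\asymp$ depend only on $d$ and $b$.

Choose a vertex $I$ uniformly and independently of $G$. Bring its degree to $d$ by deleting, or adding, a uniformly chosen set of $|\deg(I)-d|$ edges at $I$, and let $Y^s$ be the new count. Given $I=v$, the new neighbors of $v$ form a uniform $d$-set, independent of the edges not at $v$. So the new graph has the law of $G$ given $\deg(v)=d$, and (\ref{sb}) follows from
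\[
E[Yg(Y)]=\sum_vq\,E[g(Y)\mid\deg(v)=d],\qquad q=P(\deg(v)=d)=\mu/n.
\]

Let $\cF$ be generated by $I$ and $\deg(I)$, let $F$ be the whole space, and let $V$ count the vertices of degree $d$ in $G$ with $I$ deleted. Then Condition 3 holds with $\beta=(n-1,p)$. Counting the vertices whose degree can change shows that we may take $K=B=1+d+\deg(I)$. Since $\deg(I)$ is binomial with mean at most $b$, we have $E[K^3]\le C$.

We claim that, for all $(n,p)\in\Lambda$ with $p\le1/2$,
\begin{equation}\label{orders}
\sigma^2\asymp\mu\asymp n\theta^d\asymp r^2 .
\end{equation}
Indeed, $(1-p)^{n-1}\ge e^{-2b}$, so that
\[
q=\binom{n-1}{d}p^d(1-p)^{n-1-d}\asymp\theta^d
\quad\text{and}\quad
1-q\ge P(\deg(v)=0)\ge e^{-2b}.
\]
For $v\ne w$, the indicators of $\deg(v)=d$ and $\deg(w)=d$ are independent and identically distributed given $\xi_{vw}$, so their covariance is nonnegative. Hence $\sigma^2\ge nq(1-q)\ge e^{-2b}\mu$, while (\ref{meanshift}) gives $\sigma^2\le\mu E[K]$. This proves (\ref{orders}). Conditions 2 and 5 follow. So does Condition 4, because passing to $(n-1,p)$ reduces each of $n$ and $\theta$ by at most a factor of $2$.

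For Condition 1, write
\[
T=nE(Y^s-Y\mid G)=n-Y+\sum_{v\ne w}T_{vw},
\]
where $T_{vw}$ is the expected change in $\one(\deg(w)=d)$ given $G$ and $I=v$. It is a function of $\xi_{vw}$, $\deg(v)$ and $\deg(w)$. A missing edge $vw$ is added with probability $(d-\deg(v))_+/(n-1-\deg(v))\le d/(n-1)$, so
\[
|T_{vw}|\le\xi_{vw}+d/(n-1).
\]
Switching the edge $e=xy$ changes $Y$ by at most $2$, and affects only those $T_{vw}$ for which $v$ or $w$ is in $\{x,y\}$. Whether or not $e$ is present, the absolute values of these terms sum to at most $2(N+2+2d)$, where $N$ is the number of other edges of $G$ at $x$ or $y$. Thus $|\nabla_eT|\le2+4(N+2+2d)$. Since $N$ is binomial with mean at most $2b$, (\ref{ES}) gives $\Var(T)\le Cn^2p\le Cn$. As $Y$ is a function of $G$,
\[
\Psi^2\le\Var(T/n)\le C/n\le C/r^2 .
\]
With (\ref{orders}) this gives Condition 1, and Theorem \ref{thm:main} applies.
\end{proof}

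\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first lemma collects classical facts about the Stein equation [compare \citet{CGS11}, Lemmas 2.2 and 2.3]. We include the proof.

\begin{lemma}\label{lem:stein}
For each $z\in\mathbb R$ there is a Lipschitz function $f$, with left derivative $f'$, such that
\begin{equation}\label{stein}
f'(x)-xf(x)=\one(x\le z)-\Phi(z)\qquad\text{for all }x,
\end{equation}
$|f|\le2$, $|f'|\le1$, and
\begin{equation}\label{tv}
\int_{\mathbb R}|f'(x+t)-f'(x)|\,dx\le2|t|\qquad\text{for all }t.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(x)=\Phi(x)/\Phi'(x)=\int_0^\infty e^{xs-s^2/2}\,ds$. The first expression gives $m'(x)=1+xm(x)$. The second shows that $m$ and $m'$ are positive, increasing, and vanish at $-\infty$. Put
\[
f(x)=\begin{cases}(1-\Phi(z))\,m(x),&x\le z,\\ \Phi(z)\,m(-x),&x>z.\end{cases}
\]
Then $f$ is continuous, solves (\ref{stein}), and satisfies $0<f\le f(z)\le m(-|z|)\le m(0)<2$. Its derivative increases from $0$ on $(-\infty,z]$, drops by $1$ at $z$ because of (\ref{stein}), and then increases back to $0$. So $|f'|\le1$, and the total variation measure $\nu$ of $f'$ has mass $2$. For $t>0$, integrating $|f'(x+t)-f'(x)|\le\nu([x,x+t])$ over $x$ gives (\ref{tv}). The case $t<0$ follows by translation.
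\end{proof}

The second lemma concerns a single variable $Y$, with $\mu$, $\sigma$, $W$, $\delta$ and $\Psi$ as in the Introduction.

\begin{lemma}\label{lem:step}
Let $Y^s$ have the $Y$-size bias distribution, let $\lambda>0$, and let $K$ and $Q$ be measurable with respect to a $\sigma$-algebra $\cF$. Suppose that, almost surely, $|Y^s-Y|\le K$ and $\cL(W\mid\cF)$ gives mass at most $Q$ to every interval of length $\lambda$. Then
\[
\delta\le2\lambda+\frac{\mu\Psi}{\sigma^2}+\frac{2\mu}{\lambda\sigma^3}E[K^2Q].
\]
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[0,\lambda]$ and independent of everything else, and set $X=W+U$ and $D=(Y^s-Y)/\sigma$. Fix $z$ and take $f$ from Lemma \ref{lem:stein}. Applying (\ref{sb}) for each value of $U$ gives $E[Wf(X)]=(\mu/\sigma)E[f(X+D)-f(X)]$. Hence, by (\ref{stein}),
\begin{equation}\label{three}
\begin{split}
P(X\le z)-\Phi(z)={}&-E[Uf(X)]+E\Bigl[\Bigl(1-\frac\mu\sigma D\Bigr)f'(X)\Bigr]\\
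&-\frac\mu\sigma E\int_0^D\bigl(f'(X+t)-f'(X)\bigr)\,dt .
\end{split}
\end{equation}
We bound the three terms in absolute value. The first is at most $2E[U]=\lambda$. By (\ref{meanshift}), $1-\mu D/\sigma$ has mean zero. Conditioning on $(Y,U)$ therefore bounds the second by
\[
E\Bigl|1-\frac\mu\sigma E(D\mid Y)\Bigr|\le\frac{\mu\Psi}{\sigma^2}.
\]
For the third, note that given $\cF$ the variable $X$ has density $P(x-\lambda\le W\le x\mid\cF)/\lambda\le Q/\lambda$. So (\ref{tv}) gives
\[
E\bigl(|f'(X+t)-f'(X)|\bigm|\cF\bigr)\le2|t|Q/\lambda .
\]
Since $|D|\le K/\sigma$ and $K$ is $\cF$-measurable, the third term is at most
\[
\frac\mu\sigma E\int_{-K/\sigma}^{K/\sigma}\frac{2|t|Q}{\lambda}\,dt=\frac{2\mu}{\lambda\sigma^3}E[K^2Q].
\]
These bounds hold for every $z$. Finally, $P(X\le z)\le P(W\le z)\le P(X\le z+\lambda)$ and $\Phi'\le1$, so passing from $X$ to $W$ costs at most another $\lambda$.
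\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta>0$ and let
\[
\varepsilon_\alpha=\eta+\frac1{r_\alpha}
\quad\text{and}\quad
M=\sup_{\alpha\in\Lambda}\frac{\delta_\alpha}{\varepsilon_\alpha}.
\]
Then $M\le1/\eta$ is finite. If $r_\alpha\le a$, then $\delta_\alpha/\varepsilon_\alpha\le a$.

Now fix $\alpha$ with $r_\alpha>a$. By the definition of $\delta_\beta$, the law of $Y_\beta$ gives mass at most $\ell/\sigma_\beta+2\delta_\beta$ to any interval of length $\ell$. On $F$, Condition 4 gives $1/\sigma_\beta\le c/\sigma$ and $\delta_\beta\le M\varepsilon_\beta\le cM\varepsilon$. If $W$ lies in a given interval of length $\lambda$, then $V$ lies in an interval of length $\sigma\lambda+2B$ with $\cF$-measurable endpoints. So, by Condition 3, Lemma \ref{lem:step} applies with
\[
Q=\one_{F^c}+c\lambda+2cB/\sigma+2cM\varepsilon .
\]
Since $1/r\le\varepsilon$, the moment bounds in Conditions 2, 3 and 5 give
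\[
\frac{\mu}{\sigma^3}E[K^2Q]\le ac\,\varepsilon\,(\lambda+3\varepsilon+2M\varepsilon).
\]
Choose $\lambda=8ac\,\varepsilon$. Lemma \ref{lem:step} and Condition 1 then yield
\[
\frac\delta\varepsilon\le16ac+a+\frac{8ac+3+2M}{4}\le20ac+\frac M2 .
\]
Taking the supremum over all $\alpha\in\Lambda$ gives $M\le20ac+M/2$, and so $M\le40ac$. Thus $\delta_\alpha\le40ac\,(\eta+1/r_\alpha)$ for every $\alpha$, and letting $\eta\downarrow0$ proves the theorem.
\end{proof}

\end{document}
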